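\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The spectrum of a quadratic operator]{The spectrum of an arbitrary\\ quadratic differential operator}
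\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectrum of the Weyl quantization of every complex quadratic form on $\R^{2n}$, without any ellipticity or sign condition. It is the whole complex plane unless the operator is normal, or accretive up to a rotation, or belongs to one exceptional family of complex vector fields in two variables. We compute it in each of these three cases. It is always the closure of the sum of a set of oscillator levels and a convex cone. In particular it is never empty, and the sufficient condition of Hitrik and Pravda-Starov for its discreteness is also necessary.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
The harmonic oscillator and the Landau Hamiltonian are quantizations of real quadratic forms, and the spectrum of any such operator can be read off from a symplectic normal form. For a complex quadratic form $q$ on $E=\R^{2n}$, the Weyl quantization
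\begin{equation}\label{eq.Q}
Q=q^w(x,D),\qquad \Dom(Q)=\{u\in L^2(\R^n): q^wu\in L^2(\R^n)\},
\end{equation}
cannot be treated in this way. The transformations leading to a normal form are complex, and they need not preserve the spectrum. The operators \eqref{eq.Q} are the local models for operators with double characteristics, and they include the Kramers--Fokker--Planck operators with quadratic potentials and the Ornstein--Uhlenbeck operators. The problem solved in this paper is to find the spectrum of $Q$ for every $q$.

In 1974, Sj\"ostrand \cite{Sj} settled the elliptic case, where $q$ has no real zero except the origin. The rotated oscillator of Davies \cite{Da} is the best known example. Hitrik and Pravda-Starov \cite{HP} extended Sj\"ostrand's formula to the forms with $\Re q\geq0$ that are elliptic on a certain subspace, called the singular space. Much has been learned since about the associated semigroups \cite{AV,Vi,AB} and, for a trivial singular space, about similarity to self-adjoint operators \cite{Ma}. To our knowledge, beyond the setting of \cite{Sj,HP} the spectrum of a non-normal $Q$ was known only for special families. The main one is that of the hypoelliptic Ornstein--Uhlenbeck operators \cite{Me,FMPS}.

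Our starting point is a family that satisfies no sign condition at all. Krej\v{c}i\v{r}\'ik, Nguyen Duc and Raymond \cite{KNR} proved that the magnetic Laplacian with symbol $\xi_1^2+(\xi_2-\bb x_1)^2$ has spectrum $\C$ whenever $\bb\notin\R$. Their idea is to regard it as a family of oscillators translated by complex vectors. Such a translation formally preserves the Landau levels, but it is an unbounded operation, and truncated solutions of the translated equation give Weyl sequences at every point. We show that the same mechanism governs the general problem. When $\Re q\geq0$, the semigroup absorbs the unboundedness of the complex translations, which can then be used to compute the spectrum. Without a sign condition, translations produce Weyl sequences everywhere, apart from exceptions that can be listed.

\subsection{Main results}
We write $q=a+ib$ with $a,b$ real, and we single out three classes of forms, which may overlap.
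\begin{enumerate}
\item[(N)] The Poisson bracket $\{a,b\}$ vanishes identically.
\item[(A)] $\Re(e^{i\theta}q)\geq0$ for some $\theta\in\R$.
\item[(P)] In some symplectic coordinates, $q=V(x_1,x_2)\cdot(\xi_1,\xi_2)$, where $V$ is a complex $2\times2$ matrix with the following two properties. The real form $\det(\Re Vx,\Im Vx)$ on $\R^2$ is semidefinite and not identically zero. The complex form $\det(x,Vx)$ has no zero on the unit circle, and its winding number there is zero.
\end{enumerate}

\begin{theorem}\label{thm.plane}
If $q$ belongs to none of the classes \textup{(N)}, \textup{(A)}, \textup{(P)}, then $\Spec(Q)=\C$.
\end{theorem}

To describe the spectrum in the three classes, we introduce the oscillator levels
\[
\Lambda(\mu)=\Big\{\sum_{j=1}^r(2k_j+1)\mu_j:\ k\in\N_0^r\Big\},\qquad \mu\in\C^r,
\]
with $\Lambda(\mu)=\{0\}$ if $r=0$.

In the class (N), we split the Hamilton maps of $a$ and $b$ into their elliptic, hyperbolic and nilpotent parts (the real Jordan decomposition). This gives $q=q_{\rm e}+q_{\rm h}+q_{\rm n}$. The two elliptic parts generate a torus, so that in suitable symplectic coordinates
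\begin{equation}\label{eq.qe}
q_{\rm e}=\sum_{j=1}^n\mu_j(x_j^2+\xi_j^2),\qquad\mu_j\in\C.
\end{equation}

In the class (A), we may multiply $q$ by $e^{i\theta}$ and assume that $a\geq0$. The \emph{singular space} is
\[
S=\{X\in E:\ a(e^{tH_b}X)=0\text{ for all }t\in\R\}.
\]
By Lemma \ref{lem.coord} below, there are symplectic coordinates $(y,\eta;X';X'')$, with $y,\eta\in\R^d$, in which $S=\{y=0,\ X''=0\}$ and
\begin{equation}\label{eq.form}
q=ib_0+p_0(X'')+m(y,X'')+\gamma(y),\qquad b_0=My\cdot\eta+b_1(y,X').
\end{equation}
Here $b_0$ is real, $m$ is bilinear, and any of the three groups of variables may be absent. The map $H_{p_0}$ has no real eigenvalue. We denote by $2i\mu_1,\dots,2i\mu_r$ its eigenvalues in the upper half-plane, repeated according to algebraic multiplicity. If the group $(e^{tM})_{t\in\R}$ is bounded, there is a unique bilinear form $g(y,X'')$ with $\{iMy\cdot\eta+p_0,g\}=m$, and we set
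\begin{equation}\label{eq.q0}
q_0=ib_0+\gamma_0(y),\qquad
\gamma_0(y)=\lim_{T\to+\infty}\frac1T\int_0^T\big(\gamma+\tfrac12\{g,m\}\big)(e^{tM}y)\,\dd t.
\end{equation}
This is a form of class (N) in the variables $(y,\eta,X')$.

\begin{theorem}\label{thm.spec}
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it.N} If $q$ is of class \textup{(N)}, then, with $\mu$ given by \eqref{eq.qe},
\[
\Spec(Q)=\overline{\Lambda(\mu)+q_{\rm h}(E)+q_{\rm n}(E)}.
\]
\item\label{it.A} If $\Re q\geq0$, then, with $\mu$ given by $H_{p_0}$,
\[
\Spec(Q)=\begin{cases}
\Lambda(\mu)+\Spec(q_0^w)&\text{if }(e^{tM})_{t\in\R}\text{ is bounded},\\
\{\lambda\in\C:\Re\lambda\geq\Re(\mu_1+\dots+\mu_r)\}&\text{otherwise},
\end{cases}
\]
where $\Spec(q_0^w)$ is given by \ref{it.N}.
\item\label{it.P} If $q$ is of class \textup{(P)}, then the spectrum is the union of distinct parallel lines
\[
\Spec(Q)=(\tr V)\,\R+\vartheta\,\Z,\qquad \vartheta^2=\det V-\tfrac14(\tr V)^2.
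\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor.main}
For every $q$, there are a finite family $\mu$ and a convex cone $K\ni0$ in $\C$ such that $\Spec(Q)=\overline{\Lambda(\mu)+K}$. Moreover, the following properties are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Q$ has compact resolvent;
\item $\Spec(Q)$ consists of isolated eigenvalues of finite algebraic multiplicity;
\item for some $\theta$, the form $e^{i\theta}q$ has a nonnegative real part and vanishes on its singular space only at the origin.
\end{enumerate}
\end{corollary}

Property (c) is, up to the rotation, the hypothesis of \cite{HP}. Some of the possible spectra are displayed in Table \ref{table}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
symbol&class&spectrum\\\hline
$\xi^2+ix^2$&(A)&$e^{i\pi/4}(2\N_0+1)$\\
$\xi_1^2+x_1^2+2ix_1\xi_2+i\xi_2^2$&(A)&$2\N_0+1+(1+i)[0,+\infty)$\\
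$\xi_1^2+ix_1\xi_2$&(A)&$\{\Re\lambda\geq0\}$\\
$(\xi_1+ix_2)^2+(\xi_2-2ix_1)^2$&(P)&$\R+3i\Z$\\
$\xi_1^2+(\xi_2-3ix_1)^2$&none&$\C$
\end{tabular}
\medskip
\caption{Five quadratic symbols and their spectra.}\label{table}
\end{table}

The last two rows describe the same magnetic field. More generally, consider a field $\bb\in i\R\setminus\{0\}$ in the gauge $\bb\,((t-1)x_2,tx_1)$, with $t\in\R$. We check in Section \ref{sec.planar} that the magnetic Laplacian has spectrum $\R+\bb\Z$ for $0<t<1$, although it is normal only for $t=\frac12$. For all other $t$ the spectrum is $\C$, the value $t=1$ being the gauge of \cite{KNR}.

Our results concern the spectrum as a set. We do not split it into its point, continuous and residual parts, and we do not classify symbols with linear terms.

\subsection{General notations}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We write $D=-i\partial$, $X=(x,\xi)$, $\sigma((x,\xi),(y,\eta))=\xi\cdot y-x\cdot\eta$, $H_f=(\partial_\xi f,-\partial_xf)$ and $\{f,g\}=H_fg$. A quadratic form $f$ is identified with its polarization on $E_\C=\C^{2n}$. Its Hamilton map $H_f$ is linear, and $\sigma(Y,H_fX)=2f(X,Y)$.
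\item Symplectic coordinates are always real and linear. Independent linear forms having the brackets of some of the $x_j,\xi_j$ can be completed to such coordinates.
\item For $X\in E$, the unitary translation $T_X$ satisfies $T_X^{-1}f^wT_X=f(\cdot+X)^w$. For a real quadratic form $f$, we use the exact Egorov formula $e^{itf^w}g^we^{-itf^w}=(g\circ e^{tH_f})^w$.
\item $\Sch$ is the Schwartz space. An operator $L$ is \emph{bounded below by} $\delta>0$ if $\|Lu\|\geq\delta\|u\|$ on $\Sch$. A real form is \emph{indefinite} if it takes both signs.
\end{enumerate}

\subsection{Structure of the paper}
Section \ref{sec.def} collects the basic properties of $Q$. Parts \ref{it.N} and \ref{it.A} of Theorem \ref{thm.spec} are proved in Sections \ref{sec.N} and \ref{sec.A}. Section \ref{sec.C} contains the proofs of part \ref{it.P}, of Theorem \ref{thm.plane} and of Corollary \ref{cor.main}.

\section{Definition of the quadratic operator}\label{sec.def}

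\subsection{A core result}
The following statement goes back to H\"ormander \cite{Ho95}. We recall the proof because we need it for inhomogeneous symbols too.

\begin{proposition}\label{prop.core}
Let $p$ be a complex polynomial of degree at most two on $E$. Then $\Sch$ is a core of the maximal operator $p^w$, and $(p^w)^*=\bar p^{\,w}$. If $\Re p\geq0$, then $p^w$ is m-accretive.
\end{proposition}
\begin{proof}
Let $\chi_\varepsilon(X)=e^{-\varepsilon|X|^2}$. The operators $\chi_\varepsilon^w$ map $L^2$ into $\Sch$ and tend strongly to the identity. We have $[p^w,\chi_\varepsilon^w]=-i\{p,\chi_\varepsilon\}^w$. The symbols $\{p,\chi_\varepsilon\}$ are uniformly bounded with all their derivatives and tend to zero locally. By the Calder\'on--Vaillancourt theorem, the commutators tend strongly to zero. Hence $\Sch$ is a core, which gives the adjoint. Finally, if $\Re p\geq0$, then $\Re p$ is a sum of squares of affine functions, so $p^w$ and its adjoint are both accretive.
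\end{proof}

By the Trotter--Kato theorem \cite{EN}, the semigroup $e^{-tp^w}$ therefore depends strongly continuously on $p$ as long as $\Re p\geq0$.

\subsection{Spectral reducibility}\label{sec.red}
The following reductions will be used freely.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item \textbf{Coordinates.} A change of symplectic coordinates replaces $Q$ by a unitarily equivalent operator. Pairs $(x_j,\xi_j)$ absent from $q$ can be dropped.
\item \textbf{Adjoint.} Replacing $q$ by $\bar q$ conjugates the spectrum. We have $\lambda\notin\Spec(Q)$ if and only if $Q-\lambda$ and its adjoint are bounded below.
\item \textbf{Fibres.} If $q=q(y,X')$ does not depend on the variables dual to $y$, then $Q$ is the direct integral of the operators $Q_y=q(y,\cdot)^w$. If $Q-\lambda$ is bounded below by $\delta$, then so is $Q_y-\lambda$ for \emph{every} $y$. To see this, test on products $\varphi\otimes u$ with $\varphi$ concentrating at $y$.
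\end{enumerate}

\section{When the real and imaginary parts commute}\label{sec.N}

Real polynomials of degree at most two with vanishing brackets generate commuting unitary groups, so their joint spectrum is well defined. If $\{a,b\}=0$, the normal operator $a^w+ib^w$ is closed and lies between $Q|_\Sch$ and $Q$. It is thus equal to $Q$.

We start with the nilpotent part. The next lemma is a case of Kirillov's orbit method \cite{Ki}.

\begin{lemma}\label{lem.nil}
Let $p=(p_1,\dots,p_r)$ be real polynomials of degree at most two with $\{p_j,p_k\}=0$, whose quadratic parts have nilpotent Hamilton maps. Then the joint spectrum of the $p_j^w$ is $\overline{p(E)}$.
\end{lemma}
\begin{proof}
We argue by induction on $n+r$, the cases $n=0$ and $r=0$ being trivial. Commuting nilpotent maps have a common null vector. We can therefore choose the coordinates so that $x_1$ commutes with all the quadratic parts. Then $v=\partial_{\xi_1}p$ is a constant vector.

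If $v=0$, we decompose with respect to $x_1$. Each fibre satisfies the assumptions with $n-1$ in place of $n$. The result follows from the induction hypothesis and the continuity of $p$.

If $v\neq0$, we may assume that $v=(0,\dots,0,1)$. The range of $p$ is invariant under translations by $\R v$, and so is the joint spectrum, as conjugation by $e^{isx_1}$ shows. Both closed sets are thus cylinders over the corresponding sets for $(p_1,\dots,p_{r-1})$, which coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spec}\,\ref{it.N}]
The space $E$ is the $\sigma$-orthogonal sum of the real invariant subspaces attached to the sets $\{\pm\alpha,\pm\bar\alpha\}$, where $\alpha\in\C^2$ runs over the joint eigenvalues of $(H_a,H_b)$. The spectrum of a tensor sum of normal operators is the closure of the sum of their spectra. We may therefore suppose that there is only one such subspace.

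In that case $q_{\rm h}=\rho f$ and $q_{\rm e}=\nu g$, with $\rho,\nu\in\C$ and real forms $f,g$. We have $f=0$ if $\Re\alpha=0$, and $H_f^2=1$ otherwise. Likewise $g=0$ if $\Im\alpha=0$, and $H_g^2=-4$ otherwise. In the latter case $g=\sum\pm(x_j^2+\xi_j^2)$ in some coordinates, so that $\Spec(g^w)\subset n+2\Z$. The forms $f$, $g$, $a_{\rm n}=\Re q_{\rm n}$ and $b_{\rm n}=\Im q_{\rm n}$ commute. If $f=q_{\rm n}=0$, the result is clear. If $f=g=0$, it is Lemma \ref{lem.nil}.

In the remaining cases, there is a complex linear form $z\neq0$ such that $\{z,\bar z\}=0$, which commutes with $a_{\rm n},b_{\rm n}$ and is an eigenvector of $\{f,\cdot\}$ and $\{g,\cdot\}$. Indeed, if $f\neq0$, any joint eigenvector of the four maps will do, because $0=\{f,\{z,\bar z\}\}=\pm2\{z,\bar z\}$. If $f=0$ and $q_{\rm n}\neq0$, set $U_0=E^*$ and $U_{k+1}=\{a_{\rm n},U_k\}+\{b_{\rm n},U_k\}$. The last nonzero $U_k$ is contained in $U_1$ and commutes with $a_{\rm n},b_{\rm n}$, so its elements commute with each other. We take for $z$ an eigenvector of $\{g,\cdot\}$ in its complexification.

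The operator $z^w$ is normal and injective. By the Egorov formula, the unitary operators $|z^w|^{is}$ and $z^w|z^w|^{-1}$ commute with $a_{\rm n}^w$ and $b_{\rm n}^w$. The first one commutes with $g^w$ and, if $f\neq0$, shifts $f^w$ by $\pm s$. The second one commutes with $f^w$ and, if $g\neq0$, shifts $g^w$ by $\pm2$. Hence the joint spectrum of $(f^w,g^w,q_{\rm n}^w)$ is the product $f(E)\times\Spec(g^w)\times\Spec(q_{\rm n}^w)$. Lemma \ref{lem.nil} identifies the last factor, and the conclusion follows.
\end{proof}

\section{When the symbol takes its values in a half-plane}\label{sec.A}

In this section $a\geq0$. Note that $S$ is invariant under $H_b$ and that $H_a=0$ on $S$. We rely on the following result of \cite{HP}: if $S=\{0\}$, then $H_q$ has no real eigenvalue, $e^{-tQ}$ is compact for $t>0$, and $\Spec(Q)=\Lambda(\mu)$, where the $2i\mu_j$ are the eigenvalues of $H_q$ in the upper half-plane.

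\begin{lemma}\label{lem.coord}
There are symplectic coordinates in which $S=\{y=0,\ X''=0\}$ and \eqref{eq.form} holds. Moreover, $\Re p_0\geq0$ and the singular space of $p_0$ is $\{0\}$.
\end{lemma}
\begin{proof}
Let $W$ be the space of real linear forms vanishing on $S$, and let $W'$ be the space of those commuting with $W$. Choose symplectic coordinates such that $W\cap W'$ is spanned by $y$, $W$ by $(y,X'')$, and $W'$ by $(y,X')$. The three spaces are stable under $\{b,\cdot\}$. Hence $\eta$ enters $b$ only through a term $My\cdot\eta$, and $b$ contains no product of $X'$ with $X''$. Since $a$ depends only on $(y,X'')$, we get \eqref{eq.form}. On the invariant subspace $\{y=0\}$, the component $X''$ of the flow of $H_b$ follows the flow of $H_{\Im p_0}$. So if $X''$ is in the singular space of $p_0$, then $(0,0;0;X'')\in S$, that is, $X''=0$.
\end{proof}

We write $P_0=p_0^w$, with the convention that $P_0=0$ on $\C$ if $X''$ is absent.

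\subsection{Complex canonical transformations}
Set $\hh(X)=i\sigma(\bar X,X)$ for $X\in E_\C$. A complex linear symplectic map $\Theta$ is called \emph{nonnegative} if $\hh(\Theta X)\geq\hh(X)$ for all $X$. We use H\"ormander's calculus \cite[Sec.~5]{Ho95}; see also \cite[Sec.~2]{PS}. It associates with each nonnegative $\Theta$ a contraction $K_\Theta$ of $L^2$, defined up to a sign and preserving $\Sch$, such that
\begin{equation}\label{eq.calculus}
K_{\Theta_1}K_{\Theta_2}=\pm K_{\Theta_1\Theta_2},\qquad
f^wK_\Theta=K_\Theta(f\circ\Theta)^w,\qquad
e^{-tQ}=\pm K_{\Phi_t}.
\end{equation}
Here $\Phi_t=e^{-itH_q}$ and $t\geq0$. The second identity holds on $\Sch$ for linear, and hence for quadratic, forms $f$.

Differentiating in $T$, we find, for any quadratic form $q$,
\begin{equation}\label{eq.energy}
\hh(\Phi_TX)-\hh(X)=4\int_0^Ta(\Phi_tX,\overline{\Phi_tX})\,\dd t.
\end{equation}
Let $[X]$ be the class of $X$ in $E_\C/S_\C$, on which $\Phi_t$ acts. For $T=1$, the right-hand side of \eqref{eq.energy} is a nonnegative Hermitian form in $[X]$. If it vanishes, then $H_a\Phi_tX=0$ on $[0,1]$, so that $\Phi_tX=e^{tH_b}X$ and $X\in S_\C$. This form is therefore positive definite. Summing over unit intervals, we obtain $c_0>0$ such that
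\begin{equation}\label{eq.gain}
\hh(\Phi_TX)-\hh(X)\geq c_0\int_0^T|[\Phi_tX]|^2\,\dd t,\qquad T=1,2,\dots
\end{equation}

Next, let $\kappa$ be a complex linear symplectic map equal to the identity on $S$. For $Y\in S_\C$ we have $\sigma(\overline{\kappa Y},\kappa X)=\sigma(\kappa\bar Y,\kappa X)=\sigma(\bar Y,X)$. The Hermitian form $\hh\circ\kappa-\hh$ thus depends only on $[X]$, and
\begin{equation}\label{eq.loss}
|\hh(\kappa X)-\hh(X)|\leq C|[X]|^2.
\end{equation}

\begin{proposition}\label{prop.equiv}
Let $\kappa$ be as above. Assume that $\tilde q=q\circ\kappa$ has a nonnegative real part and that its singular space is $S$. Then $Q$ and $\tilde Q=\tilde q^{\,w}$ have the same spectrum.
\end{proposition}
\begin{proof}
We have $\Phi_t\kappa=\kappa\tilde\Phi_t$, where $\tilde\Phi_t=e^{-itH_{\tilde q}}$. For a positive integer $T$, put
\[
\Theta_1=\Phi_T\kappa\tilde\Phi_T,\qquad\Theta_2=\tilde\Phi_T\kappa^{-1}\Phi_T.
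\]
Let $Y=\tilde\Phi_TX$. Applying \eqref{eq.gain} to $q$ and to $\tilde q$, and using \eqref{eq.loss}, we get
\[
\hh(\Theta_1X)-\hh(X)\geq c_1\int_{-T}^T|[\tilde\Phi_tY]|^2\,\dd t-C|[Y]|^2,
\]
with $c_1>0$ and $C$ independent of $T$. A nonzero exponential polynomial is never square integrable on $\R$. Hence the integral increases to $+\infty$ with $T$, uniformly on the sphere $|[Y]|=1$ by Dini's theorem. For large $T$, the map $\Theta_1$ is therefore nonnegative, and so is $\Theta_2$ by symmetry.

Let $K_j=K_{\Theta_j}$. By \eqref{eq.calculus} and Proposition \ref{prop.core}, we have $K_1\tilde Q\subset QK_1$ and $K_2Q\subset\tilde QK_2$. With a suitable choice of sign, we also have $K_1K_2=e^{-4TQ}$. Consequently, if $\lambda\notin\Spec(\tilde Q)$, the bounded operator
\[
\int_0^{4T}e^{-t(Q-\lambda)}\,\dd t+e^{4T\lambda}K_1(\tilde Q-\lambda)^{-1}K_2
\]
is a two-sided inverse of $Q-\lambda$. Exchanging the roles of $q$ and $\tilde q$ gives the other inclusion.
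\end{proof}

\subsection{Bounded flows}
Assume that $(e^{tM})_{t\in\R}$ is bounded, so that $M$ is diagonalizable with purely imaginary eigenvalues. We remove the coupling $m$ by a complex translation of $X''$ depending linearly on $y$, as is done formally in \cite{KNR}.

On bilinear forms in $(y,X'')$, the map $\{iMy\cdot\eta+p_0,\cdot\}$ has the eigenvalues $i\alpha+\beta$, with $\alpha\in\Spec(M)$ and $\beta\in\Spec(H_{p_0})$. They are not real, so the form $g$ in \eqref{eq.q0} exists and is unique. Since $\{g,m\}$ depends on $y$ only,
\[
q\circ e^{H_g}=q+\{g,q\}+\tfrac12\{g,\{g,q\}\}=ib_0+p_0+\gamma+\tfrac12\{g,m\}.
\]
A further composition with $e^{H_{g'}}$, where $g'$ is a quadratic form in $y$, adds the term $-iMy\cdot\partial_yg'$. The map $My\cdot\partial_y$ is diagonalizable on these forms, and the mean in \eqref{eq.q0} is the projection onto its kernel along its range. We can thus choose $g'$ so that $\kappa=e^{H_g}e^{H_{g'}}$ satisfies
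\[
\tilde q=q\circ\kappa=q_0(y,\eta,X')+p_0(X'').
\]
The forms $g$ and $g'$ vanish to second order on $S$, so $\kappa$ is the identity there. Moreover $\{b_0,\gamma_0\}=0$, so $q_0$ is of class (N).

We claim that $\Re\gamma_0$ is positive definite. Take $X=(y,0;0;0)$ with $y$ real and nonzero. The components $(y,X'')$ of $\tilde\Phi_tX$ are $(e^{tM}y,0)$, so $|[\tilde\Phi_tX]|$ is bounded above and away from zero. By \eqref{eq.energy} for $\tilde q$, followed by \eqref{eq.loss} and \eqref{eq.gain},
\[
4T\Re\gamma_0(y)=\hh(\tilde\Phi_TX)-\hh(X)=\hh(\Phi_T\kappa X)-\hh(\kappa X)+O(1)\geq c_2T+O(1),
\]
with $c_2>0$. This proves the claim. Together with Lemma \ref{lem.coord}, it shows that $\Re\tilde q\geq0$ and that the singular space of $\tilde q$ is $S$. Proposition \ref{prop.equiv} then gives $\Spec(Q)=\Spec(\tilde Q)$.

By the spectral theorem for $q_0^w$, the operator $\tilde Q$ is a direct integral of the operators $P_0+z$, where $z$ has essential range $\Spec(q_0^w)\subset\{\Re z\geq0\}$. The semigroup $e^{-tP_0}$ is compact, hence norm continuous, for $t>0$. In each half-plane $\{\Re\lambda\leq r\}$, the resolvent of $P_0$ therefore has finitely many poles and tends to zero at infinity \cite[Sec.~II.4]{EN}. It follows that $\Spec(\tilde Q)=\Spec(P_0)+\Spec(q_0^w)$, which is the first formula of Theorem \ref{thm.spec}\,\ref{it.A}.

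\subsection{Unbounded flows}
Here the coupling cannot always be removed, but it has no effect on the norm of the semigroup. We prove this by doubling the variables, a device familiar from Lieb's work on Gaussian kernels \cite{Li}.

\begin{lemma}\label{lem.norm}
For $t\geq0$ and every bounded measurable function $f$,
\begin{equation}\label{eq.transport}
f(y)\,e^{-tQ}=e^{-tQ}f(e^{tM}y),\qquad \|e^{-tQ}\|=\|e^{-tP_0}\|.
\end{equation}
Moreover, $e^{-Q}=e^{-\delta|y|^2}K$ for some $\delta>0$ and some contraction $K$.
\end{lemma}
\begin{proof}
Let $p=p_0+m+\gamma$ and $P(y)=p(y,\cdot)^w$. By Proposition \ref{prop.core} and the Trotter product formula, $e^{-tQ}$ is the strong limit, as $k\to\infty$, of
\[
\big(e^{-itb_0^w/k}e^{-tp^w/k}\big)^k=e^{-itb_0^w}\,U_k(y),\qquad
U_k(y)=\prod_{j=0}^{k-1}\exp\big(-\tfrac tkP(e^{jtM/k}y)\big),
\]
where the factors are ordered from right to left. This gives the first identity.

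Let $N(y)=\|U_k(y)\|\leq1$. We have
\[
p(y,X_1)+p(y,X_2)=p\Big(\sqrt2\,y,\frac{X_1+X_2}{\sqrt2}\Big)+p\Big(0,\frac{X_1-X_2}{\sqrt2}\Big).
\]
Hence $U_k(y)\otimes U_k(y)$ is unitarily equivalent to $U_k(\sqrt2\,y)\otimes U_k(0)$, and $N(y)^2=N(\sqrt2\,y)N(0)$. Taking suprema yields $\sup N=N(0)=\|e^{-tP_0}\|$, so that $\|e^{-tQ}\|\leq\|e^{-tP_0}\|$.

For the converse, compose $q$ with the symplectic dilation $(y,\eta)\mapsto(\varepsilon y,\eta/\varepsilon)$. This does not change the norm of the semigroup. As $\varepsilon\to0$, the semigroup converges strongly to the tensor product of a unitary operator with $e^{-tP_0}$. Thus $\|e^{-tP_0}\|\leq\|e^{-tQ}\|$.

Finally, the operator $e^{-\delta|y|^2}$ corresponds to $\Psi=\exp(-i\delta H_{|y|^2})$, and \eqref{eq.energy} gives $\hh(\Psi^{-1}X)=\hh(X)-4\delta|y(X)|^2$. By \eqref{eq.gain}, the map $\Psi^{-1}\Phi_1$ is nonnegative for small $\delta$. It remains to apply \eqref{eq.calculus}.
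\end{proof}

Assume now that $(e^{tM})_{t\in\R}$ is unbounded, and put $\omega=\Re(\mu_1+\dots+\mu_r)$. The compact operator $e^{-P_0}$ has spectral radius $e^{-\omega}$. By Lemma \ref{lem.norm}, so has $e^{-Q}$, and $\Spec(Q)\subset\{\Re\lambda\geq\omega\}$. For the other inclusion we use a circular symmetry, as is customary for semigroups lying over a flow.

Replacing $q$ by $\bar q$ changes $M$ into $-M$. We may thus assume that $e^{tM}$ is unbounded as $t\to+\infty$. By the Jordan form, $|e^{tM}y|\to+\infty$ for $y$ outside a proper subspace. Let $\Omega\subset\R^d$ be a measurable set on which this convergence is uniform, and let $u$ vanish for $y\notin\Omega$. By Lemma \ref{lem.norm}, $e^{-kQ}u$ vanishes for $y\notin e^{kM}\Omega$, and
\[
\|e^{-kQ}u\|\leq e^{-\delta R_k^2}\|e^{-(k-1)Q}u\|,\qquad R_k=\inf_{y\in\Omega}|e^{kM}y|\longrightarrow+\infty.
\]
Hence $\|e^{-kQ}u\|$ decays faster than any exponential for $u$ in a dense set.

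Next, there is a real function $\theta$, defined almost everywhere, with $\theta(e^{tM}y)=\theta(y)+t$. If $M$ has an eigenvalue $\alpha\notin i\R$, we take $\theta=\log|z|/\Re\alpha$, where $z\neq0$ is a linear form with $z\circ M=\alpha z$. Otherwise, there are linear forms $z_1\neq0$ and $z_2$ with $z_1\circ M=\alpha z_1$ and $z_2\circ M=\alpha z_2+z_1$, and we take $\theta=\Re(z_2/z_1)$. By \eqref{eq.transport}, conjugation by $e^{is\theta}$ transforms $Q$ into $Q-is$.

Let $\lambda\notin\Spec(Q)$. The resolvent is then bounded on the whole line $\lambda+i\R$. By the Gearhart--Pr\"uss theorem \cite{Pr}, $e^{-Q}$ has no spectrum on the circle of radius $e^{-\Re\lambda}$. Let $\Pi$ be the Riesz projection for the exterior of this circle. Since $e^{-Q}$ is invertible on the range of $\Pi$, the projection annihilates every $u$ whose orbit decays faster than any exponential. Thus $\Pi=0$, which means that $e^{-\omega}<e^{-\Re\lambda}$. This completes the proof of Theorem \ref{thm.spec}\,\ref{it.A}.

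\section{When the symbol satisfies no sign condition}\label{sec.C}

Throughout this section, we write
\[
\PP=\R a+\R b,\qquad c=\{a,b\},\qquad Z=\{X\in E:q(X)=0\}.
\]
If $q$ is not of class (A), then $\PP$ has dimension two and all its nonzero elements are indefinite. In that case, for any basis $(f,g)$ of $\PP$, the form $q$ is a complex multiple of $f+\beta g$ for some $\beta\notin\R$, and $\{f,g\}$ is a nonzero multiple of $c$.

\subsection{Weyl sequence constructions}
The first criterion is H\"ormander's bracket condition, whose role in spectral theory was pointed out by Zworski \cite{Zw}. It covers the fields $\bb\notin\R\cup i\R$ of \cite{KNR}.

\begin{lemma}\label{lem.bracket}
If $c(X)\neq0$ for some $X\in Z$, then $\Spec(Q)=\C$.
\end{lemma}
\begin{proof}
For $s\in\R$ we have $T_{sX}^{-1}QT_{sX}=Q+s\ell^w$, where $\ell=\dd q(X)$. Since $\{\Re\ell,\Im\ell\}=c(X)\neq0$, we may assume that $\ell$ is a nonzero multiple of $x_1+i\xi_1$, after replacing $q$ by $\bar q$ if necessary. Then $\ell^w$ maps $\Sch$ onto $\Sch$ and annihilates some $u_0\in\Sch\setminus\{0\}$. Given $\lambda$, choose $u_1\in\Sch$ with $\ell^wu_1=-(Q-\lambda)u_0$. Then
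\[
(Q+s\ell^w-\lambda)(u_0+s^{-1}u_1)=s^{-1}(Q-\lambda)u_1\xrightarrow[s\to+\infty]{}0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem.affine}
If $q$ is not of class \textup{(A)} and $c\in\PP\setminus\{0\}$, then $\Spec(Q)=\C$.
\end{lemma}
\begin{proof}
Take $g=c$ and $f\in\PP$ with $\{f,g\}=g$. We may assume that $q=f+\beta g$ with $\beta\notin\R$. Choose the sign so that $\pm\Im\beta<0$. Since $g$ is indefinite, the spectral subspace $\{\pm g^w>0\}$ is not trivial. We have $e^{itf^w}g^we^{-itf^w}=e^tg^w$. By the Stone--von Neumann theorem, the pair $(f^w,g^w)$ acts on this subspace as a sum of copies of $(D_s,\pm e^s)$ in $L^2(\R_s)$. For $\Im\lambda<0$, the function $\exp(i\lambda s\mp i\beta e^s)$ lies in both domains and is an eigenfunction of $Q$ for $\lambda$. The same argument applied to $\bar q$ gives the upper half-plane.
\end{proof}

The third criterion extends the case of purely imaginary fields in \cite{KNR}. As there, the Weyl sequence lives on fibres approaching $y=0$ and escapes to infinity in the other variables.

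\begin{lemma}\label{lem.stark}
Assume that $Q$ is fibred as in Section \ref{sec.red} and that, along some line through the origin in the space of parameters, the fibres have the symbols
\[
f+y\ell+\gamma y^2,\qquad y\in\R,
\]
where $f$ is a real quadratic form, $\ell$ is a complex linear form and $\gamma\in\C$. Assume that there is a real point $X$ such that $f(X)=0$, $\Im\ell(X)\neq0$, and the orbit $X(t)=e^{tH_f}X$ is injective. Then $\Spec(Q)=\C$.
\end{lemma}
\begin{proof}
Suppose that $\lambda\notin\Spec(Q)$. Then all the operators $Q_y-\lambda$ and their adjoints are bounded below by the same $\delta>0$.

\emph{Reduction to the orbit.} Let $v$ be the standard Gaussian and $v_R=T_{RX}v$. For $\psi\in C_c^\infty(\R)$, set
\[
U_R\psi=R^{1/2}\int_\R\psi(t)\,e^{-itf^w}v_R\,\dd t\in\Sch.
\]
An integration by parts gives $f^wU_R\psi=U_R(D_t\psi)$. Since $e^{-itf^w}v_R=T_{RX(t)}e^{-itf^w}v$, the operator $\ell^w$ acts on this vector as multiplication by $R\ell(X(t))$, up to an error $O(1)$. Hence, for fixed $\varepsilon\in\R$ and $R\to+\infty$,
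\begin{equation}\label{eq.limit}
Q_{\varepsilon/R}U_R\psi=U_R\big(D_t\psi+\varepsilon\ell(X(t))\psi\big)+O(R^{-1/2}).
\end{equation}

Put $k_R(t)=\langle e^{-itf^w}v_R,v_R\rangle$. The orbit is injective and $\dot X(0)\neq0$, so $|X(t)-X|\geq|t|/C$ on each compact interval. On such an interval,
\[
|k_R(t)|=|\langle T_{R(X(t)-X)}e^{-itf^w}v,v\rangle|\leq C(1+R|t|)^{-2}.
\]
Let $l=\dd f(X)\neq0$. Since $f(X)=0$,
\[
k_R(t/R)=\langle e^{-it(l+f/R)^w}v,v\rangle\longrightarrow\langle e^{-itl^w}v,v\rangle,
\]
which is a positive Gaussian in $t$. By dominated convergence,
\[
\|U_R\psi\|^2=\iint\psi(t)\overline{\psi(s)}\,Rk_R(t-s)\,\dd t\,\dd s\longrightarrow C_0\|\psi\|^2,\qquad C_0>0.
\]
In view of \eqref{eq.limit}, the operator $D_t+\varepsilon\ell(X(t))-\lambda$ and its formal adjoint are bounded below by $\delta$ on $C_c^\infty(\R)$. We test them on their null solutions multiplied by a cut-off $\chi$. With $p(t)=\Im\ell(X(t))$ and $\nu=\Im\lambda$, this gives
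\begin{equation}\label{eq.hardy}
\|\chi'e^{\pm\varphi}\|\geq\delta\|\chi e^{\pm\varphi}\|,\qquad \varphi(t)=\varepsilon\int_0^tp(s)\,\dd s-\nu t,
\end{equation}
for both signs, all $\varepsilon\in\R$ and all $\chi\in C_c^\infty(\R)$.

\emph{Failure of \eqref{eq.hardy}.} The function $p$ is a nonzero exponential polynomial. If it changes sign at some point, its primitive has a strict local extremum there. We then contradict \eqref{eq.hardy} by fixing a cut-off around that point and letting $\varepsilon\to+\infty$. So we may assume that $p\geq0$ and $\nu\geq0$, after changing the signs of $\varepsilon$ and $\varphi$ if necessary.

If $\nu=0$, we take $\varepsilon=0$. If $p$ is bounded, it is a trigonometric sum with a positive mean $\bar p$, and we take $\varepsilon=\nu/\bar p$. In both cases $\varphi$ is bounded, and wide cut-offs contradict \eqref{eq.hardy}.

It remains to consider $\nu>0$ and $p$ unbounded. By the symmetry $\varphi(t)\mapsto-\varphi(-t)$, we may assume that $p$ is unbounded as $t\to+\infty$. The translates of $p$ form an orbit of a linear flow in finite dimension, so $\int_t^{t+1}p\to+\infty$. Thus $\varphi(t)\to+\infty$ for every $\varepsilon>0$. Given $T>1$, choose $\varepsilon>0$ so small that $|\varphi(t)+\nu t|\leq1$ on $[0,T+1]$, and then $T'>T+1$ such that $\varphi\geq0$ on $[T',T'+1]$. Let $\chi$ be supported in $[0,T'+1]$ and equal to one on $[1,T']$, with $|\chi'|\leq2$. Then $\|\chi'e^{-\varphi}\|$ is bounded independently of $T$, whereas $\|\chi e^{-\varphi}\|\geq e^{\nu T-1}$. This is a contradiction.
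\end{proof}

\subsection{Planar vector fields}\label{sec.planar}
The next proposition contains Theorem \ref{thm.spec}\,\ref{it.P}.

\begin{proposition}\label{prop.planar}
Let $n=2$ and $q=Vx\cdot\xi$. Assume that $\det(\Re Vx,\Im Vx)$ is semidefinite and not identically zero, and that $\det(x,Vx)$ has no zero on the unit circle. If the winding number of the latter form is not zero, then $\Spec(Q)=\C$. Otherwise $\Spec(Q)=(\tr V)\R+\vartheta\Z$, where $\vartheta\neq0$ and $\tr V/\vartheta\notin\R$.
\end{proposition}
\begin{proof}
In the coordinates $x=e^s(\cos\theta,\sin\theta)$, we have $Vx\cdot\partial_x=\rho(\theta)\partial_s+\tau(\theta)\partial_\theta$. On the unit circle,
\[
\tau=\det(x,Vx),\qquad 2\rho+\tau'=\tr V,\qquad \Im(\rho\bar\tau)=-\det(\Re Vx,\Im Vx).
\]
Removing the origin does not change the maximal operator. Indeed, $q^wu\in H^{-1}_{\rm loc}(\R^2)$ for $u\in L^2$, and this space contains no nonzero distribution supported at a point. After the unitary map $u\mapsto e^su$ and the Fourier transform in $s$, the operator $Q-\lambda$ becomes the direct integral over $k\in\R$ of the operators
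\[
\tau\,(D_\theta+w_k),\qquad w_k=\frac{k\rho-\lambda-i\tau'/2}{\tau},
\]
on the circle. Such a fibre is invertible if and only if $I_k=\int_0^{2\pi}w_k\,\dd\theta\notin2\pi\Z$. In that case
\[
(D_\theta+w_k)^{-1}u(\theta)=\frac{i}{1-e^{\mp iI_k}}\int_{\theta\mp2\pi}^\theta\exp\Big(-i\int_{\theta'}^\theta w_k\Big)u(\theta')\,\dd\theta',
\]
for either choice of sign. The function $\Im(\rho/\tau)$ has a constant sign and a nonzero integral. Choosing the sign so that $\pm k\Im(\rho/\tau)\leq0$, we see that the inverses exist and are uniformly bounded for large $|k|$. Therefore $\lambda\in\Spec(Q)$ if and only if $I_k\in2\pi\Z$ for some real $k$.

Write $\tau=\zeta^{-1}(c_+\zeta^2+c_0\zeta+c_-)$ with $\zeta=e^{2i\theta}$. A direct computation gives $c_0^2-4c_+c_-=\vartheta^2$. If the polynomial has no zero or two zeros in the unit disc, then the winding number is $\pm2$, and $\int\tau^{-1}\dd\theta=0$ by the residue theorem. In this case $I_0=\pm2\pi$ for every $\lambda$. If it has exactly one zero there, then the winding number is zero, $\vartheta\neq0$, and $\int\tau^{-1}\dd\theta=\pm2\pi/\vartheta$. In this case
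\[
I_k=\pm\frac{2\pi}{\vartheta}\Big(\frac k2\tr V-\lambda\Big).
\]
The coefficient of $k$ equals $\int\rho\tau^{-1}\dd\theta$, which is not real.
\end{proof}

Let us verify the magnetic example of the introduction. Put $i\beta_1=t\bb$ and $i\beta_2=(1-t)\bb$, with $t\neq0,1$. We take $\xi_j+\beta_jx_j$ as new positions and $(\xi_j-\beta_jx_j)/(2\beta_j)$ as new momenta. The symbol $(\xi_1+i\beta_2x_2)^2+(\xi_2-i\beta_1x_1)^2$ then becomes $2(x_1+ix_2)(\beta_1\xi_1-i\beta_2\xi_2)$. Here $\tr V=2(\beta_1+\beta_2)$, $\det V=0$, and
\[
\det(\Re Vx,\Im Vx)=-4\beta_1\beta_2|x|^2,\qquad \det(x,Vx)=-2i(x_1+ix_2)(\beta_2x_1-i\beta_1x_2).
\]
The winding number vanishes exactly when $\beta_1\beta_2>0$, that is, when $0<t<1$, and $\vartheta=\pm\bb$. The matrices $\Re V$ and $\Im V$ commute only if $t=\frac12$. The values $t=0,1$ are covered by \cite{KNR}.

\subsection{Pencils of quadratic forms}
Lemmas \ref{lem.bracket} and \ref{lem.affine} raise the question of whether a quadratic form vanishing on $Z$ must belong to $\PP$. It also arises in the theory of local solvability, where it was studied by M\"uller and Peloso \cite{MP} and by M\"uller \cite{Mu} under nondegeneracy or large rank assumptions. We need a statement whose exceptions can be analysed completely.

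We use two classical facts. First, two real quadratic forms in at least three variables without a common nontrivial zero have a definite linear combination \cite{Ca}. Second, an irreducible real polynomial that changes sign divides every polynomial vanishing on its real zeros \cite[Thm.~4.5.1]{BCR}. In particular,
\begin{equation}\label{eq.cone}
\text{a quadratic form vanishing on the zeros of an indefinite form $g$ is a multiple of $g$.}
\end{equation}

\begin{lemma}\label{lem.pencil}
Assume that $q$ is not of class \textup{(A)} and that $\C a+\C b$ contains no nonzero form of rank at most two. Then every real quadratic form $h$ vanishing on $Z$ belongs to $\PP$.
\end{lemma}
\begin{proof}
We first find a point of $Z$ where $\dd a$ and $\dd b$ are independent. The first fact, applied modulo the common kernel of $a$ and $b$, gives a point $X\in Z$ outside this kernel. Suppose that the differentials are dependent at $X$. In linear coordinates $(u,w)$ with $X=(1,0)$, there is then a basis of $\PP$ of the form $f=uv(w)+f'(w)$, $g=g(w)$, with $v\neq0$. By \eqref{eq.cone}, $v^2$ does not vanish on all the zeros of $g$, among which the regular ones are dense. So there is $w$ with $g(w)=0$, $\dd g(w)\neq0$ and $v(w)\neq0$. The point $(-f'(w)/v(w),w)$ has the required property.

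Now take coordinates $(u,w)$ in which this regular point is $(1,0)$. Then
\[
a=uv_1(w)+a'(w),\qquad b=uv_2(w)+b'(w),
\]
with independent linear forms $v_1,v_2$. At this point, $\dd h$ is a combination of $\dd a$ and $\dd b$. After subtracting an element of $\PP$, we have $h=h(w)$, and we must show that $h=0$.

Consider the cubic form $\Gamma=v_2a'-v_1b'$. Every real zero $w$ of $\Gamma$ with $(v_1,v_2)(w)\neq0$ is the projection of a point of $Z$. Hence $(v_1^2+v_2^2)h$ vanishes on the real zeros of $\Gamma$, and each irreducible factor of $\Gamma$ that changes sign divides $h$. No nonzero combination of $v_1,v_2$ divides $\Gamma$, since it would divide the same combination of $a,b$, contrary to the rank assumption. In particular $\Gamma\neq0$. If $\Gamma$ is irreducible, it divides $h$, and so $h=0$.

Otherwise $\Gamma=l\,\Gamma_2$, where $l$ is a real linear form independent of $v_1,v_2$. Reducing modulo $l$, we find linear forms $k,m_1,m_2$ such that
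\[
a=(u+k)v_1+lm_1,\qquad b=(u+k)v_2+lm_2,\qquad\Gamma_2=v_2m_1-v_1m_2.
\]
By the rank assumption, there is no $\alpha\in\C^2\setminus\{0\}$ for which $\alpha\cdot m$ is a multiple of $\alpha\cdot v$. Suppose that $\Gamma_2$ has a complex linear factor $l'$. If $l'=\alpha\cdot v$, then $l'$ divides $\alpha\cdot m$, which is excluded. If $l'$ is independent of $v_1,v_2$, then $m_j=sv_j+r_jl'$ with constants $s,r_j$, and any $\alpha\neq0$ with $\alpha\cdot r=0$ gives a contradiction. Thus $\Gamma_2$ is irreducible, of rank at least three. It vanishes on a subspace of codimension two, so it is indefinite. Both $l$ and $\Gamma_2$ therefore divide $h$, and again $h=0$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm.plane}]
Assume that $q$ is neither of class (N) nor of class (A), and that $\Spec(Q)\neq\C$. We show that $q$ is of class (P). By Lemmas \ref{lem.bracket} and \ref{lem.affine},
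\begin{equation}\label{eq.rest}
c=0\text{ on }Z,\qquad c\notin\PP.
\end{equation}
By Lemma \ref{lem.pencil}, $\C a+\C b$ contains a nonzero product $l_1l_2$ of linear forms.

In the first three cases below, we suppose that $\PP$ itself contains a nonzero form $f$ of rank at most two. Being indefinite, it is a product $l_1l_2$ of independent real forms. We complete $f$ to a basis $(f,g)$ of $\PP$ and denote by $g_j$ the restriction of $g$ to $\{l_j=0\}$. By \eqref{eq.cone} and \eqref{eq.rest},
\begin{equation}\label{eq.prop}
\text{if $g_j$ is indefinite, then $\{f,g\}=t_jg_j$ on $\{l_j=0\}$ for some $t_j\in\R$.}
\end{equation}

\smallskip
\emph{Case 1: $g_1$ and $g_2$ are semidefinite.} Completing the square, we find linear coordinates $(l_1,l_2,w)$ in which, modulo $f$,
\[
g=g_0(w)+s_1l_1^2+s_2l_2^2.
\]
This form is indefinite, while each $g_0+s_jl_j^2$ is semidefinite. Hence $g_0=0$ and $s_1s_2<0$. As $c\neq0$, we have $\{l_1,l_2\}\neq0$, and we are reduced to $n=1$. The symbol $q$ is then elliptic, with winding number $\pm2$. So $Q-\lambda$ is Fredholm of index $\pm2$ for every $\lambda$ \cite[Sec.~19.3]{Ho3}, and $\Spec(Q)=\C$. This case is excluded, and we may assume that $g_1$ is indefinite.

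\smallskip
\emph{Case 2: $g_1$ is indefinite and $\{l_1,l_2\}=0$.} We take $l_j=x_j$, so that
\[
\{f,g\}=-x_2\partial_{\xi_1}g-x_1\partial_{\xi_2}g.
\]
The operator $x_2\partial_{\xi_1}$ is nilpotent on quadratic forms. Thus \eqref{eq.prop} forces $t_1=0$, that is, $\partial_{\xi_1}g\in\R x_1$. Since $c\notin\PP$, we have $\partial_{\xi_2}g\notin\R x_2$. By the same argument, $g_2$ cannot be indefinite, and we may assume that $g_2\geq0$. It follows that $g$ does not depend on $\xi_1$, and that the coefficient of $\xi_2^2$ in $g$ is positive.

Regard $g_1$ as a form in the variables other than $(x_1,\xi_1)$. It is indefinite and nonnegative on $\{x_2=0\}$, so it has exactly one negative square. If the flow of $H_{g_1}$ were bounded, $g_1$ would be a real combination of oscillators $x_j^2+\xi_j^2$ in some coordinates, and would have an even number of negative squares. The points with a bounded orbit thus lie in a hyperplane $\{l=0\}$. The form $lx_2$ is not a multiple of $g_1$, because $g_1$ contains $\xi_2^2$. By \eqref{eq.cone}, there is a point $X$ with $g_1(X)=0$, $x_2(X)\neq0$ and $l(X)\neq0$. Its orbit is unbounded, hence injective.

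Now $q$ is a multiple of $g+\beta x_1x_2$ with $\beta\notin\R$. Lemma \ref{lem.stark} applies with $y=x_1$, the real form $g_1$ and $\Im\ell=(\Im\beta)x_2$. This case is excluded too.

\smallskip
\emph{Case 3: $g_1$ is indefinite and $\{l_1,l_2\}\neq0$.} After rescaling $f$, we take $l_1=x_1$ and $l_2=\xi_1$, and we call $X'$ the other variables. Subtracting a multiple of $f$ from $g$, we get
\begin{align*}
g&=g_0(X')+\xi_1m(X')+x_1m'(X')+sx_1^2+s'\xi_1^2,\\
\{f,g\}&=-\xi_1m+x_1m'+2sx_1^2-2s'\xi_1^2.
\end{align*}
Suppose that $t_1=0$. Then $m=0$, $s'=0$, and $g_0$ is indefinite. So $g_2$ is indefinite, and \eqref{eq.prop} gives $t_2=0$ and $c=0$, a contradiction. Hence $t_1\neq0$ and $g_0=0$. As $g_1$ is indefinite, we have $m\neq0$, whence $t_1=-1$ and $s'=0$. If $m'\neq0$, we evaluate $\{f,g\}$ at a point of $Z$ with $\xi_1=0$, $x_1=1$, $m'=-s$, and find $s=0$. If $m'=0$, then $s\neq0$, since $c\notin\PP$. Taking $q=f+\beta g$, we are left with three possibilities.

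If $m'=0$, we take $m$ as a position variable and consider the fibre $m=1$:
\[
(x_1+\beta)D_{x_1}-\tfrac i2+\beta sx_1^2.
\]
Passing to $\bar q$ if necessary, we have $s\Im\beta<0$. For every $\lambda$, the eigenvalue equation has a solution of the form $\exp(-i\beta sx_1^2/2+O(|x_1|))$, which belongs to $\Sch$. Thus $\Spec(Q)=\C$.

If $m'\neq0$ and $\{m,m'\}=0$, we fibre $Q$ over the span of $m$ and $m'$. Along a line on which $m=y$, the symbols are $x_1\xi_1+y\beta(\xi_1+rx_1)$ with $r\in\R$. Lemma \ref{lem.stark} applies to the orbit $(x_1,\xi_1)=(0,e^{-t})$, and again $\Spec(Q)=\C$.

Therefore $\{m,m'\}\neq0$, and we can take $m=x_2$ and $m'=r\xi_2$ with $r\neq0$. Then $q=Vx\cdot\xi$ with $Vx=(x_1+\beta x_2,\beta rx_1)$, and
\[
\det(\Re Vx,\Im Vx)=r(\Im\beta)x_1^2,\qquad\det(x,Vx)=\beta(rx_1^2-x_2^2)-x_1x_2.
\]
The second form has no nontrivial real zero. By Proposition \ref{prop.planar}, $q$ is of class (P).

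\smallskip
\emph{Case 4: $\PP$ contains no nonzero form of rank at most two.} The real and imaginary parts of $l_1l_2$ then form a basis of $\PP$. The four forms $u=(\Re l_1,\Im l_1)$, $v=(\Re l_2,\Im l_2)$ are independent, because a real pencil in three variables always contains a singular form. Hence $q$ is bilinear in $(u,v)$, and it vanishes only where $u=0$ or $v=0$. On $\{l_1=0\}$ we have $\{l_1l_2,\bar l_1\bar l_2\}=|l_2|^2\{l_1,\bar l_1\}$. So \eqref{eq.rest} gives $\{u_1,u_2\}=0$, and similarly $\{v_1,v_2\}=0$. The matrix $(\{v_j,u_k\})$ is not zero, since $c\neq0$.

If its rank is one, linear changes of $u$ and of $v$ bring us to $u=(x_1,x_2)$ and $v=(\xi_1,x_3)$. On $\{x_3=0\}$, the symbol is a nonzero multiple of $(x_1+\beta x_2)\xi_1$, where $\beta\notin\R$ by the description of the zeros of $q$. Lemma \ref{lem.stark}, with $y=x_2$, gives $\Spec(Q)=\C$.

So the rank is two, and we can take $u=(x_1,x_2)$ and $v=(\xi_1,\xi_2)$. Then $q=Vx\cdot\xi$, and the vectors $\Re Vx$ and $\Im Vx$ are independent for $x\neq0$. In particular $Vx\notin\C x$, so $\det(x,Vx)\neq0$. By Proposition \ref{prop.planar}, $q$ is of class (P).
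\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.main}]
The range of a complex quadratic form on $E$ is a convex cone \cite{Di}, and $\vartheta\Z=\Lambda(\vartheta/2,-\vartheta/2)$. The first assertion thus follows from Theorems \ref{thm.plane} and \ref{thm.spec}. Clearly (a) implies (b).

Assume (c), with $\theta=0$. Then $d=0$ and $b_0$ is definite. Hence $Q$ is the orthogonal sum of the operators $P_0+i\beta_k$, where the $\beta_k$ are the eigenvalues of $b_0^w$. Their resolvents at $-1$ are compact. If the sum is infinite, then $|\beta_k|\to\infty$ and these resolvents tend to zero in norm. This gives (a).

Assume (b). Then $q$ is of class (N) or (A). In the class (N), Theorem \ref{thm.spec}\,\ref{it.N} forces $q=q_{\rm e}$. If a convex combination $\sum t_j\mu_j$ vanished, the indices $k_j=\lfloor Rt_j\rfloor$, $R>0$, would give infinitely many eigenfunctions with bounded eigenvalues. So the $\mu_j$ lie in an open half-plane with the origin on its boundary, and (c) holds with $S=\{0\}$.

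In the class (A), we rotate $q$ so that $a\geq0$. The flow $e^{tM}$ must then be bounded. If $d>0$, the multiplication operator $\Re\gamma_0(y)$ has no eigenvalue. Neither has the normal operator $q_0^w$, whose spectrum is then uncountable. Hence $d=0$ and $Q=P_0\otimes1+1\otimes ib_0^w$. The operator $b_0^w$ has no essential spectrum, since a singular Weyl sequence for it would give one for $Q$. By the case (N), the form $b_0$ is definite, which is (c).
\end{proof}

\end{document}
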